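\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\arw}{\longrightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\title[A short proof of the failure of birational Torelli]{A short proof of the failure of birational Torelli\\ for Calabi--Yau pairs of type $A^G_{2n}$}
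\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general hyperplane section of the flag variety $F(n,n+1,2n+1)$ determines two Calabi--Yau $(n^2-1)$-folds. By a theorem of Rampazzo they are not birational, although they are $\LL$-equivalent and, for $n$ even, Hodge equivalent. We give a short proof, uniform in $n\geq 2$. Birational maps between the general pairs would be projective equivalences which stay invertible when the varieties acquire a node. This forces them to be independent of the hyperplane section, which is impossible. The argument needs no stability of vector bundles, no reconstruction of the ambient Grassmannians and no invariant theory.
\end{abstract}

\maketitle

\section{Introduction}

A $K3$ surface can be recovered from the Hodge structure and the intersection form on its middle cohomology. For Calabi--Yau manifolds of higher dimension these data do not even determine the birational class within a deformation family. This was shown for threefolds by Ottem and Rennemo \cite{OR} and by Borisov, C\u ald\u araru and Perry \cite{BCP}, and for fivefolds by Manivel \cite{Man}. Kapustka and Rampazzo \cite{KR19} obtained pairs of such threefolds from hyperplane sections of the flag variety $F(2,3,5)$, and Rampazzo \cite{Ram} extended the construction to arbitrarily high dimension. The purpose of this paper is to give a simpler proof of his result.

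\begin{theorem}[Theorem \ref{thm:body}]\label{thm:intro}
Let $n\geq 2$, and let $p_-$ and $p_+$ be the projections of $F(n,n+1,2n+1)$ to $G(n,2n+1)$ and $G(n+1,2n+1)$. For a general section $s$ of $p_-^*\Oc(1)\otimes p_+^*\Oc(1)$, the zero loci $Y_\pm=Z(p_{\pm*}s)$ are Calabi--Yau $(n^2-1)$-folds with the following properties:
\begin{enumerate}
\item there is no birational map between $Y_-$ and $Y_+$;
\item $([Y_-]-[Y_+])\LL^n=0$ in the Grothendieck ring of varieties;
\item if $n$ is even, $H^{n^2-1}(Y_-,\ZZ)$ and $H^{n^2-1}(Y_+,\ZZ)$ are Hodge isometric.
\end{enumerate}
\end{theorem}

The difficult part is (1). A standard argument reduces it to showing that $Y_-$ and $Y_+$ are not projectively equivalent in their Pl\"ucker spaces. From there the proof in \cite{Ram}, modelled on \cite{OR,BCP,Man,KR19}, has three steps. Slope stability of the restricted quotient bundle is used to recover the Grassmannian from $Y_\pm$. Next, $s$ is recovered from $Y_\pm$, so that a projective equivalence gives a symmetry of $s$. Finally, such symmetries are excluded by invariant theory and a plethysm argument.

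We avoid all three steps by letting $s$ vary. Suppose that for general $s$ there is a linear isomorphism $g_s$ taking $Y_-$ to $Y_+$. Outside a subset of codimension at least two in the projective space of sections, $Y_\pm$ has at worst one node, and a comparison of volume forms shows that $g_s$ stays invertible in a nodal limit. But the linear isomorphisms between two projective spaces form an \emph{affine} variety, so $g_s$ cannot depend on $s$. It follows that a fiber of $p_-$ coincides with a fiber of $p_+$, which is absurd.

The ingredients are classical. The statement on nodal limits (Lemma \ref{lem:limit}) is a variant of the Matsusaka--Mumford theorem \cite{MM}. It is an instance of the uniqueness of polarized Calabi--Yau limits with canonical singularities (see \cite{Zha} and the references there), and we prove directly the case we need. Specialization of isomorphisms has been applied to Torelli problems by Szendr\H oi \cite{Sze} and in \cite{OR,KR19}, in order to reduce to a special member which is then studied separately. The point which appears to be new is to use it along the whole discriminant, so that no special member has to be studied. For (2) and (3) we follow the known approach through the hyperplane section \cite{IMOU,KR19,KR22,Ram}, and we include complete proofs.

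\subsection*{Notations and conventions}
All varieties are complex, and \emph{general} means in a dense Zariski open set. We write $\PP(W)$ for the space of lines in $W$, and $\LL$ for the class of the affine line. A \emph{node} is a hypersurface singularity with nondegenerate Hessian. Throughout, $n\geq 2$, $V$ is a vector space of dimension $2n+1$, and $d:=n^2-1\geq 3$.

\section{Calabi--Yau pairs of type \texorpdfstring{$A^G_{2n}$}{AG2n} and their nodal degenerations}

\subsection{The construction}\label{subsec:construction}

Consider the Pl\"ucker embeddings
\[
\Gr_-:=G(n,V)\subset\PP_-:=\PP(\wedge^nV),\qquad \Gr_+:=G(n+1,V)\subset\PP_+:=\PP(\wedge^{n+1}V),
\]
and note that $\dim\PP_-=\dim\PP_+$. The flag variety $\Fl:=F(n,n+1,V)\subset\Gr_-\times\Gr_+$ has dimension $n^2+2n$; it is the roof of type $A^G_{2n}$ of \cite{Kan}. We embed it by the complete linear system of $\Oc(1,1):=p_-^*\Oc(1)\otimes p_+^*\Oc(1)$. The fibers of the projections $p_\pm:\Fl\to\Gr_\pm$ are then linear spaces of dimension $n$. To a point $s$ of
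\[
\Pi:=\PP\big(H^0(\Fl,\Oc(1,1))\big)
\]
we associate the hyperplane section $M(s):=Z(s)\subset\Fl$ and the schemes $Y_\pm(s):=Z(p_{\pm*}s)\subset\Gr_\pm$.

Taking annihilators identifies $\Fl$ with $F(n,n+1,V^\vee)$ and exchanges the two projections. Hence $\Gr_-\simeq\Gr_+$, and a statement involving only one side needs to be proved only for $p_-$. In such statements we drop the sign and write $p:\Fl\to\Gr$, $M$ and $Y$.

Let $\Uc$ and $\Qc$ be the tautological and quotient bundles of $\Gr=G(n,V)$. Then $\Fl$ is the bundle of lines in $\Qc$, and $\Ec:=p_*\Oc(1,1)=\Qc^\vee(2)$ has rank $n+1$ and determinant
\begin{equation}\label{eq:det}
\det\Ec=\Oc(2n+1)=\omega_{\Gr}^\vee.
\end{equation}
In a local trivialization of $\Ec$ write $p_*s=(f_0,\dots,f_n)$, and let $y_0,\dots,y_n$ be the corresponding homogeneous coordinates on the fibers of $p$. Then
\begin{equation}\label{eq:local}
M=\{y_0f_0(x)+\dots+y_nf_n(x)=0\},\qquad Y=\{f_0(x)=\dots=f_n(x)=0\}.
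\end{equation}
Thus $M$ contains $p^{-1}(x)$ if $x\in Y$, and meets it in a hyperplane otherwise. Moreover,
\begin{equation}\label{eq:affine}
p:\Fl\setminus M\arw\Gr\setminus Y
\end{equation}
is a Zariski locally trivial $\mathbb A^n$-bundle: where $f_i\neq0$, it is trivialized by the functions $y_j/\sum_k y_kf_k$ with $j\neq i$.

\subsection{Properties of the zero loci}

We use the basic theorem on Lefschetz pencils \cite[Section 2.1]{Voi}: for a smooth projective variety, outside a closed subset of codimension at least two of the dual projective space, every hyperplane section is either smooth or has exactly one singular point, which is a node. So we can fix an open subset $B\subset\Pi$ with
\begin{equation}\label{eq:codim}
\operatorname{codim}_\Pi(\Pi\setminus B)\geq2
\end{equation}
such that $M(s)$ is smooth or has a single node for all $s\in B$. Let $B^\circ\subset B$ be the dense open subset where $M(s)$ is smooth.

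\begin{lemma}\label{lem:properties}
Let $s\in B$ and $Y=Y_\pm(s)$.
\begin{enumerate}
\item $Y$ has pure dimension $d$ and is smooth except for at most one node. It is smooth if $s\in B^\circ$.
\item $Y$ is integral. If $s\in B^\circ$, it is a Calabi--Yau manifold with $\Pic Y=\ZZ\cdot\Oc_Y(1)$.
\item The restriction $H^0(\PP_\pm,\Oc(1))\to H^0(Y,\Oc_Y(1))$ is an isomorphism. In particular, no hyperplane contains $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:local}, a point $(x,y)$ is singular on $M$ if and only if $x\in Y$ and $\sum y_i\,d_xf_i=0$. So $Y$ is smooth of codimension $n+1$, that is, of dimension $d$, at each of its points over which $M$ has no singularity.

Suppose that $(x,y)$ is the node of $M$, and choose the trivialization so that $y=(1:0:\dots:0)$. Then $d_xf_0=0$. As $M$ has no other singular point, $d_xf_1,\dots,d_xf_n$ are independent, and we can take local coordinates $f_1,\dots,f_n,z_0,\dots,z_d$ centered at $x$. In the three groups of variables $y_i$, $f_i$, $z_j$, the Hessian of $f_0+y_1f_1+\dots+y_nf_n$ is
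\[
\begin{pmatrix}0&\mathrm{Id}&0\\ \mathrm{Id}&*&*\\ 0&*&H\end{pmatrix},\qquad H=\Big(\frac{\partial^2f_0}{\partial z_i\partial z_j}(x)\Big).
\]
Hence $H$ is invertible, and $Y=\{f_0(0,z)=0\}$ has a node at $x$.

(2) We recall the proof of Sommese's Lefschetz theorem \cite[Theorem 7.1.1]{Laz}. The variety $\Fl\setminus M$ is smooth and affine, so its compactly supported cohomology vanishes in degrees below its dimension $d+2n+1$. By \eqref{eq:affine},
\[
H^i_c(\Gr\setminus Y,\ZZ)\simeq H^{i+2n}_c(\Fl\setminus M,\ZZ)=0\qquad\text{for }i\leq d.
\]
Therefore $H^i(\Gr,\ZZ)\to H^i(Y,\ZZ)$ is an isomorphism for $i<d$. In particular $Y$ is nonempty and connected. It is normal by (1), hence integral. If $Y$ is smooth, the Hodge decomposition gives $H^i(Y,\Oc_Y)=0$ for $0<i<d$, and $\omega_Y$ is trivial by \eqref{eq:det} and adjunction. As $d\geq3$, the group $\Pic Y\simeq H^2(Y,\ZZ)$ is generated by $\Oc_Y(1)$.

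(3) By (1), the Koszul complex resolves $\Ic_{Y|\Gr}(1)$ by the bundles $(\wedge^k\Qc)(1-2k)$, $1\leq k\leq n+1$. These have no cohomology by Lemma \ref{lem:bott}. So $H^0(Y,\Oc_Y(1))=H^0(\Gr,\Oc(1))$, which is the space of linear forms on the Pl\"ucker space.
\end{proof}

\section{Non birationality, \texorpdfstring{$\LL$}{L}-equivalence and Hodge equivalence}

\subsection{The general pair is not birational}

Recall that a normal Gorenstein variety $X$ is \emph{terminal} if for one, equivalently every, resolution $\nu:W\to X$, all exceptional prime divisors have positive coefficient in $K_W-\nu^*K_X$ \cite[Section 2.3]{KM}. Smooth varieties are terminal. We apply the following well-known fact (cf.\ \cite[Theorem 3.52]{KM}) twice, once over a point and once over a curve.

\begin{lemma}\label{lem:small}
Let $X$ and $X'$ be terminal varieties with trivial canonical bundle, both proper over a variety $C$. Then every birational map $X\dashrightarrow X'$ over $C$ is an isomorphism in codimension one.
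\end{lemma}

\begin{proof}
Resolving the graph, we get a smooth variety $W$ with proper birational morphisms $\nu:W\to X$ and $\nu':W\to X'$. Generators of $\omega_X$ and $\omega_{X'}$ pull back to regular top forms $\eta$ and $\eta'$ on $W$, which vanish exactly along the exceptional divisors of $\nu$ and of $\nu'$ respectively. The function $\eta'/\eta$ has poles only along $\nu$-exceptional divisors. By normality it is regular on $X$, hence on $W$. By symmetry its inverse is regular on $W$ too. So $\nu$ and $\nu'$ contract the same divisors.
\end{proof}

Set $\overline\Gamma:=\PP(\Hom(\wedge^nV,\wedge^{n+1}V))$, and let $\Gamma\subset\overline\Gamma$ be the set of linear isomorphisms $\PP_-\to\PP_+$. It is the complement of the determinant hypersurface, so it is affine. Define
\[
I:=\{(s,g)\in B^\circ\times\Gamma\ :\ g(Y_-(s))=Y_+(s)\}.
\]
This set is closed in $B^\circ\times\Gamma$. Indeed, the triples $(x,s,g)$ with $x\in Y_-(s)$ form a smooth family over $B^\circ\times\Gamma$, smooth morphisms are open, and the complement of $I$ is the image of the open subset $\{g(x)\notin Y_+(s)\}$.

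The next lemma is the usual reduction to projective equivalence, as in \cite{OR,Man,Ram}.

\begin{lemma}\label{lem:linear}
If $s\in B^\circ$ and $Y_-(s)$ is birational to $Y_+(s)$, then $s$ lies in the image of $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, a birational map identifies the two Picard groups, and the spaces of sections of corresponding line bundles. By Lemma \ref{lem:properties}(2), on each side $\Oc(1)$ is the only generator of the Picard group with nonzero sections, so these two bundles correspond. By Lemma \ref{lem:properties}(3), the map is then the restriction of an element of $\Gamma$.
\end{proof}

We now show that projective equivalences do not degenerate when a node appears.

\begin{lemma}\label{lem:limit}
The closure $\overline I$ of $I$ in $B\times\overline\Gamma$ is contained in $B\times\Gamma$.
\end{lemma}

\begin{proof}
Given $(s_0,g_0)\in\overline I$, choose a smooth connected pointed curve $(C,0)$ and a morphism $C\to\overline I$, $t\mapsto(s_t,g_t)$, which sends $0$ to the given point and $C\setminus\{0\}$ into $I$. After shrinking $C$, we may assume that $\omega_C$ is trivial and that $s_t$ lifts to a family of sections of $\Oc(1,1)$. Let
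\[
X_\pm\subset\Gr_\pm\times C
\]
be the zero scheme of $p_{\pm*}s_t$. It is proper over $C$ with fibers $Y_\pm(s_t)$. By Lemma \ref{lem:properties} it is a connected local complete intersection of dimension $d+1$, smooth except possibly at a node of the central fiber. So it is a normal variety, and its canonical bundle is trivial by \eqref{eq:det}.

We claim that $X_\pm$ is terminal. At a node of the central fiber, $n$ of its $n+1$ equations have independent differentials along $\Gr_\pm$. By the Morse lemma with parameters, $X_\pm$ is given there in analytic coordinates by $z_0^2+\dots+z_d^2=h(t)$. The nearby fibers are smooth, so $h\neq0$, and we may take the equation to be
\[
z_0^2+\dots+z_d^2=t^k.
\]
This hypersurface of $\CC^{d+2}$ is smooth if $k\leq1$. If $k\geq2$, the origin is a double point, and by adjunction its blow-up has discrepancy $(d+1)-2>0$. The blow-up can be singular only in the chart $z_i=tz_i'$, where it has the same equation with $k-2$ in place of $k$. The claim follows by induction on $k$.

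By Lemma \ref{lem:small}, the birational map
\[
X_-\dashrightarrow X_+,\qquad (x,t)\longmapsto(g_t(x),t)
\]
is an isomorphism in codimension one. Hence it restricts to a birational map between the central fibers, which are prime divisors. By Lemma \ref{lem:properties}(3), the general point of $Y_-(s_0)$ does not lie in $\PP(\ker g_0)$, so this restriction is given by $g_0$. It follows that $Y_+(s_0)\subset\PP(\operatorname{im}g_0)$. By Lemma \ref{lem:properties}(3) again, $g_0$ is surjective, and therefore invertible.
\end{proof}

\begin{proposition}\label{prop:nonbirational}
For general $s$, the varieties $Y_-(s)$ and $Y_+(s)$ are not birational.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:linear}, it is enough to show that the image of $I$ is not dense in $B$. Suppose that it is, and let $T$ be an irreducible component of $\overline I$ dominating $B$. The morphism $T\to B$ is projective by construction. It is also affine, because $T$ is closed in $B\times\Gamma$ by Lemma \ref{lem:limit}. So it is finite and surjective.

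Let $u$ be a regular function on $T$. Since $T\to B$ is finite and $B$ is normal, the coefficients of the minimal polynomial of $u$ over $\CC(B)$ are regular on $B$. By \eqref{eq:codim} they extend to the projective space $\Pi$, so they are constant, and $u$ is constant as well. As $\Gamma$ is affine, we conclude that $T=B\times\{g\}$ for a single $g\in\Gamma$. Thus
\begin{equation}\label{eq:constant}
g(Y_-(s))=Y_+(s)\qquad\text{for every }s\in B^\circ.
\end{equation}

Pick $s_0\in B^\circ$ and $x\in Y_-(s_0)$, so that $g(x)\in\Gr_+$. Let $\Lambda\subset\Pi$ be the linear system of hyperplanes containing $p_-^{-1}(x)$. The open subset $\Lambda\cap B^\circ$ contains $s_0$, so it is dense in $\Lambda$. By \eqref{eq:constant}, every hyperplane in this subset contains $p_+^{-1}(g(x))$, and then so does every hyperplane in $\Lambda$. The linear space $p_-^{-1}(x)$ is the intersection of these hyperplanes, whence
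\[
p_+^{-1}(g(x))\subset p_-^{-1}(x).
\]
This is a contradiction: the left hand side is a $\PP^n$, while the only point that the two fibers can share is $(x,g(x))$.
\end{proof}

\subsection{Every section gives an \texorpdfstring{$\LL$}{L}-equivalent pair}

The following is the computation of \cite{IMOU,KR19,Ram}, carried out on the complement of $M$.

\begin{proposition}\label{prop:L}
For every $s\in\Pi$ one has $([Y_-(s)]-[Y_+(s)])\LL^n=0$.
\end{proposition}

\begin{proof}
The two affine bundles \eqref{eq:affine} give
\[
([\Gr_-]-[Y_-(s)])\LL^n=[\Fl\setminus M(s)]=([\Gr_+]-[Y_+(s)])\LL^n,
\]
and $\Gr_-\simeq\Gr_+$.
\end{proof}

\subsection{Hodge equivalence in odd dimension}

As in \cite{KR22}, we compare both varieties with the hyperplane section $M$, which has dimension $d+2n$.

\begin{proposition}\label{prop:hodge}
If $n$ is even and $s\in B^\circ$, there is a Hodge isometry $H^d(Y_-(s),\ZZ)\simeq H^d(Y_+(s),\ZZ)$.
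\end{proposition}

\begin{proof}
We work on one side. Let $q:M\to\Gr$ be the restriction of $p$. The preimage $P:=q^{-1}(Y)$ is a $\PP^n$-bundle $\pi:P\to Y$, and the inclusion $j:P\to M$ has codimension $n$. Consider the maps
\[
\gamma:=j_*\pi^*:H^d(Y,\ZZ)\arw H^{d+2n}(M,\ZZ),\qquad \delta:=\pi_*j^*:H^{d+2n}(M,\ZZ)\arw H^d(Y,\ZZ).
\]
They are adjoint for the cup product pairings, and $\gamma$ is a morphism of Hodge structures of type $(n,n)$.

On a fiber of $\pi$, the normal bundle sequence of $P\subset M\subset\Fl$ reads
\[
0\arw\Nc_{P|M}|_{\PP^n}\arw\Oc^{\oplus(n+1)}\arw\Oc(1)\arw0.
\]
So $c_n(\Nc_{P|M})$ has degree $(-1)^n=1$ on the fibers. The self-intersection formula gives
\[
\delta\gamma(a)=\pi_*\big(c_n(\Nc_{P|M})\cup\pi^*a\big)=a,
\]
and consequently $(\gamma a,\gamma b)_M=(a,\delta\gamma b)_Y=(a,b)_Y$.

It remains to see that $\delta$ is injective. The fibers of $q$ are linear spaces, of dimension $n$ over $Y$ and $n-1$ elsewhere. By proper base change, the powers of the hyperplane class give isomorphisms $R^{2i}q_*\ZZ\simeq\ZZ_{\Gr}$ for $0\leq i<n$ and $R^{2n}q_*\ZZ\simeq\ZZ_Y$, and all other direct images vanish. Now $d+2n$ is odd and $\Gr$ has no odd cohomology. So in total degree $d+2n$ the only term of the Leray spectral sequence of $q$ which can be nonzero is $E_2^{d,2n}=H^d(Y,\ZZ)$. It lies in the top row, hence the edge map $H^{d+2n}(M,\ZZ)\to E_2^{d,2n}$ is injective. This map is $\delta$, because it factors through restriction to $P$ and the corresponding edge map for $\pi$ is integration along the fibers.

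Thus $\gamma$ is an isomorphism preserving the pairings. This holds on both sides, and $\gamma_+^{-1}\circ\gamma_-$ is the required Hodge isometry.
\end{proof}

\subsection{The counterexamples}

We can now collect the results of this section.

\begin{theorem}[Theorem \ref{thm:intro}]\label{thm:body}
Let $n\geq2$ and let $s\in H^0(F(n,n+1,2n+1),\Oc(1,1))$ be general. Then $Y_\pm=Z(p_{\pm*}s)$ are Calabi--Yau $(n^2-1)$-folds, and:
\begin{enumerate}
\item there is no birational map between $Y_-$ and $Y_+$;
\item $([Y_-]-[Y_+])\LL^n=0$ in the Grothendieck ring of varieties;
\item if $n$ is even, $H^{n^2-1}(Y_-,\ZZ)$ and $H^{n^2-1}(Y_+,\ZZ)$ are Hodge isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:properties} with Propositions \ref{prop:nonbirational}, \ref{prop:L} and \ref{prop:hodge}.
\end{proof}

\appendix

\section{A Borel--Weil--Bott computation}

We need only the vanishing part of Bott's theorem on $\Gr=G(n,V)$ (see \cite{Bot} and \cite[Section 4.1]{Wey}). Let $\alpha\in\ZZ^n$ and $\beta\in\ZZ^{n+1}$ be non-increasing sequences, and let $\rho=(2n+1,2n,\dots,1)$. If $(\alpha,\beta)+\rho$ has two equal entries, then the product of Schur powers $\mathbb S^\alpha\Uc^\vee\otimes\mathbb S^\beta\Qc^\vee$ has no cohomology.

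\begin{lemma}\label{lem:bott}
For $1\leq k\leq n+1$ one has $H^\bullet(\Gr,(\wedge^k\Qc)(1-2k))=0$.
\end{lemma}

\begin{proof}
Here $\alpha=(1-2k,\dots,1-2k)$, and $\beta=(0,\dots,0,-1,\dots,-1)$ has $k$ nonzero entries. The first $n$ entries of $(\alpha,\beta)+\rho$ are the integers in $A:=[n+3-2k,\,2n+2-2k]$. The remaining ones are the integers in $[0,n+1]$ other than $k$. If $k=1$ both lists contain $n+1$, and if $k=n+1$ both contain $0$. If $2\leq k\leq n$, then $n+1-k$ and $n+2-k$ both lie in $A\cap[0,n+1]$, and at least one of them differs from $k$.
\end{proof}

\end{document}
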